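# One big excursion without regeneration: large deviations at all scales for polynomial functionals of stationary Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the integral over a large box of a polynomial of degree $q\ge3$ in a stationary Gaussian field with short or long memory. Under natural sign conditions we determine $\log\mathbb P(S_n\ge x_n)$, with the exact constant, for every sequence $x_n$ beyond the scale of the standard deviation. The result holds in every dimension and for every Hermite rank, critical cases included. It proves the anomalous scaling, the condensation transition and the localization threshold predicted in the physics literature.

## 1. The problem and earlier work

The theorems of Breuer–Major, Dobrushin–Major and Taqqu describe the typical fluctuations of $S_n=\int_{[0,n)^d}f(X_t)\,dt$ for a stationary Gaussian field $X$. When $f$ is a polynomial of degree $q\ge3$, the upper tail is heavier than exponential. The large deviation theory for bounded and quadratic observables [9, 7] therefore does not apply. To my knowledge, the best previous results are these.

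* For independent summands, Nagaev [15] treated all scales; see also [6].
* For the Ornstein–Uhlenbeck process and some other one-dimensional diffusions, Bazhba, Blanchet, Laeven and Zwart [3] found the exact rate for $|x|^q$ at the scale $x_n\asymp n$; see also Ferré [12]. Both proofs use regeneration. A conference abstract of Savitskii [18] announces results at that scale for fractional Gaussian noise.
* Latała [13] and Adamczak–Wolff [1] estimate tails of general Gaussian polynomials up to constant factors in the exponent.
* Schulte–Thäle [19] and Fang–Koike [11] prove Gaussian tail approximations in a fixed Wiener chaos, in a zone of moderate deviations.

Much more has been predicted by physical arguments. Nickelsen–Touchette [16] and Meerson [14] predicted the speed $n^{2/q}$, the latter for non-Markovian processes. Smith [20] predicted a first-order transition at $x_n\asymp n^{q/(2q-2)}$ for the Ornstein–Uhlenbeck process. Phase diagrams for long memory are proposed in [21, 22].

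Theorem 1 below gives the exact rate at all scales, with no Markov assumption. It rests on a new general tail formula for Gaussian polynomials, Theorem 2.

The picture of one big excursion, which describes one term in Theorem 1, is that of Arendarczyk, Dębicki and Mandjes [2], who studied the area under reflected Brownian motion. A large area is produced by one excursion. Its cost is found by rescaling to a Cameron–Martin problem, and concavity of the cost prevents it from splitting. They separate the excursion from the rest of the path by independent busy periods. Our fields have no such structure, so we separate it by orthogonality in the Cameron–Martin space.

## 2. Results

Let $G=\mathbb Z^d$ or $\mathbb R^d$; integrals over $\mathbb Z^d$ are sums. Put $\Lambda_n=[0,n)^d\cap G$, $N=n^d$ and $U=[0,1)^d$. Let $(X_t)_{t\in G}$ be a measurable, centred, stationary Gaussian field with unit variance and covariance $\rho(t)=\int e^{it\cdot\xi}g(\xi)\,d\xi$. Here $\xi$ ranges over $[-\pi,\pi]^d$ or $\mathbb R^d$.

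With $H_k$ the monic Hermite polynomials, let
$$f=\sum_{k=m}^q c_kH_k,\qquad m\ge1,\quad q\ge3,\quad c_mc_q\ne0,$$
$$\bar f(y)=\mathbb Ef(X_0+y)=\sum_k c_ky^k,\qquad S_n=\int_{\Lambda_n}f(X_t)\,dt.$$
Let $\sigma_n^2=\operatorname{Var}S_n$, and let $\tau_n^2$ be the variance of $S_n-c_1\int_{\Lambda_n}X_t\,dt$. We assume one of the following.

**(S) Short memory.** $g$ is bounded and $\liminf\sigma_n^2/N>0$. In this case put $\alpha=d$.

**(L) Long memory.** $g(\xi)\sim\kappa|\xi|^{\alpha-d}$ as $\xi\to0$, where $\kappa>0$ and $0<\alpha<d$, and $g$ is bounded outside each neighbourhood of $0$.

We also impose **sign conditions**: $c_q>0$ if $q$ is even, and, under (L), $c_m>0$ if $m$ is even. They hold for $H_q$ and for $x^q-\mathbb EX_0^q$. Examples of fields include fractional Gaussian noise, the fractional Ornstein–Uhlenbeck process, and the normalized lattice free field in $d\ge3$.

The Cameron–Martin space $\mathcal H$ consists of the real functions
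$$h(t)=\int e^{it\cdot\xi}\eta(\xi)\sqrt{g(\xi)}\,d\xi,\qquad \|h\|=\|\eta\|_2,$$
where $\eta=0$ on $\{g=0\}$. Under (L), let $\mathcal H_\alpha$ be the space of functions on $\mathbb R^d$ defined in the same way from $\kappa|\xi|^{\alpha-d}$, with norm $\|\cdot\|_\alpha$. It is the Sobolev space $\dot H^{(d-\alpha)/2}$, and it embeds in $L^p(\mathbb R^d)$, where
$$p=2d/\alpha .$$
We use this value of $p$ under (S) as well. Define
$$K_n=\sup_{\|h\|\le1}c_q\int_{\Lambda_n}h^q,\qquad K=\begin{cases}\lim K_n,&q\ge p,\\ 0,&q<p.\end{cases}$$
Lemma 3 shows that the limit exists and lies in $(0,\infty)$. For even $q\ge p$ it equals $c_q\sup_{\|h\|\le1}\int_Gh^q$.

**Theorem 1.** For every sequence $x_n$ with $x_n/\sigma_n\to\infty$,
$$-\log\mathbb P(S_n\ge x_n)\sim I_n(x_n).$$
Under (S),
$$I_n(x)=\inf\Big\{\tfrac12(z^2+a^2):\ \sigma_nz+Ka^q\ge x\Big\}.$$
Under (L),
$$I_n(x)=\inf\Big\{\tfrac12\big(z^2+\|\phi\|_\alpha^2+a^2\big):\ \tau_nz+\sum_{k\le p}c_k\,n^{d-k\alpha/2}\int_U\phi^k+Ka^q\ge x\Big\}.$$
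The infima are over $z,a\ge0$ and $\phi\in\mathcal H_\alpha$.

The variables $z$, $\phi$ and $a$ represent a Gaussian fluctuation, a shift of the field across the whole box, and one big excursion.

**Corollary.**

**(a) Averages.** Let $y>0$. If $q>p$, then $-\log\mathbb P(S_n\ge yN)\sim\frac12(yN/K)^{2/q}$. If $q\le p$, then
$$-n^{-\alpha}\log\mathbb P(S_n\ge yN)\to\inf\Big\{\tfrac12(\|\phi\|_\alpha^2+a^2):\int_U\bar f(\phi)+Ka^q\ge y\Big\}.$$

**(b) Smith's transition.** Under (S), if $\sigma_n^2/N\to\sigma^2$, then for $y>0$
$$-N^{-\frac1{q-1}}\log\mathbb P\big(S_n\ge yN^{\frac q{2q-2}}\big)\to\min_{0\le u\le y}\Big\{\frac{(y-u)^2}{2\sigma^2}+\frac12\Big(\frac uK\Big)^{2/q}\Big\}.$$

**(c) The exact range of moderate deviations.** Let $X$ be fractional Gaussian noise with Hurst index $H\le1-\frac1{2q}$. Let $f=H_q$ and $z_n\to\infty$. Then $-\log\mathbb P(S_n\ge yz_n\sigma_n)\sim y^2z_n^2/2$ for all $y>0$ if and only if $z_n^{2q-2}=o(b_n)$, where
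$$b_n=\begin{cases}n,&H\le1-\frac1q,\\ n^{2q(1-H)-1},&1-\frac1q<H<1-\frac1{2q},\\ \log n,&H=1-\frac1{2q}.\end{cases}$$

**(d) Three successive regimes.** Assume (L) with $d=1$ and $\frac12<\alpha<\frac23$, and let $f(x)=x^4-3$. Put $\mu=\sup_{\|\phi\|_\alpha\le1}\int_U\phi^2$. Then
$$-\log\mathbb P(S_n\ge x)\sim\begin{cases}x^2/(2\sigma_n^2),&\sqrt n\ll x\ll n^\alpha,\\ x/(12\mu n^{1-\alpha}),&n^\alpha\ll x\ll n^{2-2\alpha},\\ \frac12\sqrt{x/K},&x\gg n^{2-2\alpha}.\end{cases}$$

For $d=1$ and $\alpha=2-2H$, the boundary $q=p$ in (a) is the line $H=1-1/q$ predicted in [21].

## 3. A tail formula for Gaussian polynomials

Let $W$ be an isonormal Gaussian process over a separable Hilbert space. Let $F=F_n$ belong to the sum of the Wiener chaoses of orders $1,\dots,q$. Write $\nabla$ for the Malliavin derivative, and put
$$T_j=\mathbb E\nabla^jF,\qquad \Delta_j=\nabla^jF-T_j,\qquad \tau^2=\operatorname{Var}F-\|T_1\|^2.$$
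The norm $\|\cdot\|$ of a multilinear form is its supremum over unit vectors. Define
$$\bar F(h)=\mathbb EF(W+h)=\sum_j\frac{T_j[h,\dots,h]}{j!},\qquad \Psi(r)=\sup\{\bar F(h)+\tau z:\ \|h\|^2+z^2\le r^2\}.$$

**Theorem 2.** Let $r=r_n\to\infty$ and $Y=Y_n>0$ satisfy

1. $r\tau+\sum_j r^j\|T_j\|=O(Y)$;
2. $r^j(\mathbb E\|\Delta_j\|^2)^{1/2}=o(Y)$ for $j\ge2$;
3. $r^3\|T_2^2\|_{HS}=o(Y^2)$, where $T_2$ is viewed as an operator.

Then, for every $\varepsilon>0$,
$$\mathbb P(F\ge\Psi(r)+\varepsilon Y)\le e^{-(\frac12-o(1))r^2},\qquad \mathbb P(F\ge\Psi(r)-\varepsilon Y)\ge e^{-(\frac12+o(1))r^2}.$$

This adds a Gaussian term to the mean-field formula of nonlinear large deviations [8]. The use of the Gaussian width of the set of gradients in Step 1 is inspired by Eldan [10].

**Proof.** The conditional expectation $F'$ of $F$ given the first $D$ coordinates converges to $F$ in $L^2$, with all its derivatives, as $D\to\infty$. Choose $D=D_n$ so large that the hypotheses persist, $\Psi(r)$ changes by $o(Y)$, and $\mathbb P(|F-F'|>Y/r)\le e^{-r^3}$. We may thus assume that $F$ is a polynomial on $\mathbb R^D$.

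Hypotheses 1 and 2 and the Gaussian Poincaré inequality give, for deterministic $y$,
$$\mathbb E\|\nabla^2F\|^2\le CY^2/r^4,\qquad \mathbb E\langle y,\Delta_1\rangle^2\le C\|y\|^2Y^2/r^4.\tag{1}$$

*Step 1: near orthogonality.* We claim that
$$\mathbb E\sup_{\|h\|\le2r}|\langle\nabla\bar F(h),\Delta_1\rangle|=o(Y^2/r^2).\tag{2}$$
We treat each term $T_k[h,\dots,h,\cdot]$ of $\nabla\bar F(h)$ separately.

For $k=1$, (1) gives the bound $CY^2/r^3$.

For $k=2$, Poincaré's inequality and $\|T_2\|_{HS}\le\sqrt2\,\tau$ give
$$\mathbb E\|T_2\Delta_1\|^2\le\mathbb E\|T_2\nabla^2F\|_{HS}^2\le2\|T_2^2\|_{HS}^2+4\tau^2\,\mathbb E\|\Delta_2\|^2=o(Y^4/r^6).$$

For $k\ge3$, let $\mathcal K=\{\pm T_k[h,\dots,h,\cdot]:\|h\|\le2r\}$. The form $T_k[W,\cdot]$ is the first-chaos component of $\Delta_{k-1}$. On polynomials of degree at most $q$, the projection onto the first chaos is a fixed linear combination of operators of the Ornstein–Uhlenbeck semigroup. It is therefore bounded in $L^2$ for any norm on the target space. Hence
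$$w(\mathcal K):=\mathbb E\sup_{y\in\mathcal K}\langle y,W\rangle\le Cr^{k-1}(\mathbb E\|\Delta_{k-1}\|^2)^{1/2}=o(Y).$$
The Maurey–Pisier inequality [17] states that $\mathbb E\varphi(\Delta_1)\le\mathbb E\varphi(\frac\pi2\nabla^2F(W)W')$ for convex $\varphi$, where $W'$ is an independent copy of $W$. Apply it, and then the Sudakov–Fernique inequality conditionally on $W$:
$$\mathbb E\sup_{y\in\mathcal K}\langle y,\Delta_1\rangle\le\tfrac\pi2\,\mathbb E\|\nabla^2F\|\;w(\mathcal K)=o(Y^2/r^2).$$
This proves (2).

*Step 2: the Gaussian direction.* Let $B$ be a Brownian motion in $\mathbb R^D$, and take $W=B_1$. Put
$$F_s(y)=\mathbb EF(y+B_1-B_s),\qquad V_s=\nabla F_s(B_s)-T_1=\mathbb E[\Delta_1\mid B_s].$$
Let $\mathbb H=L^2([0,1];\mathbb R^D)$, $\Gamma=\|V\|_{\mathbb H}$, and $[u]=\int_0^1u_s\,ds$. Since $F(B_1)=\int_0^1\langle T_1+V_s,dB_s\rangle$, we have $\mathbb E\Gamma^2=\tau^2$.

With $\gamma_s^2=\mathbb E\|V_s\|^2$, Poincaré's and Jensen's inequalities and (1) give
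$$\mathbb E(\Gamma-\tau)^2\le\int_0^1\mathbb E(\|V_s\|-\gamma_s)^2ds\le2\int_0^1\operatorname{Var}\|V_s\|\,ds\le CY^2/r^4.\tag{3}$$
By Jensen's inequality, (2) and the second bound in (1) remain true with $[V]$ in place of $\Delta_1$.

*Step 3: expansion under a control.* Let $u=u^{(n)}$ be progressively measurable with $\|u\|_{\mathbb H}\le2r$ almost surely. We claim that
$$F(B_1+[u])=\bar F([u])+\langle V,u\rangle_{\mathbb H}+o_{\mathbb P}(Y).\tag{4}$$
Put $h_s=\int_0^su$. Itô's formula gives
$$F(B_1+h_1)=\int_0^1\langle\nabla F_s(B_s+h_s),\,dB_s+u_s\,ds\rangle.$$
Taylor's formula gives
$$\nabla F_s(B_s+h_s)=\nabla\bar F(h_s)+V_s+\sum_{j\ge2}\frac{\mathbb E[\Delta_j\mid B_s][h_s,\dots,h_s,\cdot]}{(j-1)!}.$$
By hypothesis 2, the last sum is $o(Y/r)$ in $L^2$, uniformly in $s$. The other two terms are $O(Y/r)$ in $L^2(\mathbb P\otimes ds)$. So the stochastic integral is $O(Y/r)$ in $L^2$, and the $ds$ integral gives (4).

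*Step 4: the two bounds.* The Boué–Dupuis formula [4] states that, for bounded measurable $\varphi$,
$$-\log\mathbb Ee^{-\varphi(B_1)}=\inf_u\mathbb E\big[\varphi(B_1+[u])+\tfrac12\|u\|_{\mathbb H}^2\big],$$
where $u$ ranges over progressively measurable controls. With $\varphi=r^2\mathbf 1_{A^c}$ it reads
$$-\log\big(\mathbb P(W\in A)+e^{-r^2}\mathbb P(W\notin A)\big)=\inf_u\Big\{r^2\,\mathbb P(B_1+[u]\notin A)+\tfrac12\mathbb E\|u\|_{\mathbb H}^2\Big\}.\tag{5}$$
Passing to subsequences, we may assume that either $r\tau=o(Y)$ or $r\tau\ge cY$. In the second case $\Gamma/\tau\to1$ in probability, by (3).

*Upper bound.* We show that every control with $\|u\|_{\mathbb H}\le r$ satisfies
$$F(B_1+[u])\le\Psi(r)+o_{\mathbb P}(Y).\tag{6}$$
If $r\tau=o(Y)$, this is immediate from (4). Otherwise write, pathwise, $u=zV/\Gamma+u'$ with $u'\perp V$ in $\mathbb H$. Then $z^2+\|[u']\|^2\le r^2$, and $\langle V,u\rangle_{\mathbb H}=z\tau+o_{\mathbb P}(Y)$. Moreover, by (2),
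$$|\bar F([u])-\bar F([u'])|\le\frac r\Gamma\sup_{\|h\|\le r}|\langle\nabla\bar F(h),[V]\rangle|=o_{\mathbb P}(Y).$$
So (4) implies (6).

Now let $A=\{F\ge\Psi(r)+\varepsilon Y\}$, and take any sequence of controls. Stopping them when the energy $\int_0^s\|u\|^2$ reaches $r^2$ and applying (6), we get $\mathbb P(\|u\|_{\mathbb H}\le r,\ B_1+[u]\in A)\to0$. Hence the right side of (5) is at least $(1-o(1))r^2/2$.

*Lower bound.* Let $(h,z)$ attain $\Psi(r)$, and let $A=\{F\ge\Psi(r)-\varepsilon Y\}$. If $r\tau=o(Y)$, take $u_s=h$. Otherwise take $u_s=h+zV_s/\tau$, stopped when its energy reaches $4r^2$. With probability tending to one it is not stopped. Since $\mathbb EV_s=0$, we have $\mathbb E\|u\|_{\mathbb H}^2\le r^2$.

In both cases (1)–(3) give
$$\bar F([u])=\bar F(h)+o_{\mathbb P}(Y),\qquad \langle V,u\rangle_{\mathbb H}=z\tau+o_{\mathbb P}(Y).$$
By (4), $\mathbb P(B_1+[u]\in A)\to1$. So (5) is at most $(1+o(1))r^2/2$, and the term $e^{-r^2}$ on its left side is negligible. ∎

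## 4. The hypotheses hold for $S_n$

Put $e_t=\rho(\cdot-t)\in\mathcal H$, so that $h(t)=\langle h,e_t\rangle$ and $X_t=W(e_t)$. For $F=S_n$ we have $\tau=\tau_n$, $\bar F(h)=\int_{\Lambda_n}\bar f(h)$, and
$$\nabla^jF[h_1,\dots,h_j]=\sum_{k\ge j}\frac{k!\,c_k}{(k-j)!}\int_{\Lambda_n}H_{k-j}(X_t)\,h_1(t)\cdots h_j(t)\,dt.\tag{7}$$
Define
$$M_k=n^{(d-k\alpha/2)_+},\qquad Y=r\tau_n+\sum_{k=m}^qr^kM_k.$$

**Proposition 1.** For every sequence $r\to\infty$, hypotheses 1–3 hold with this $Y$.

Write $h^E$ for the part of $h$ with frequencies in a symmetric set $E$. Cauchy–Schwarz and Plancherel give
$$\|h^E\|_\infty^2\le\|h\|^2\int_Eg,\qquad \|h^E\|_{L^2(G)}^2\le C\|h\|^2\sup_Eg.\tag{8}$$

**Lemma 1.**

(a) $\|h\|_{L^k(G)}\le C\|h\|$ for $k\ge p$, and $\int_{\Lambda_n}|h|^k\le CM_k\|h\|^k$ for $k\ge1$.

(b) Let $l\ge1$, $0<\gamma<d$ and $\gamma\le l\alpha$. If $\ell\ge1$, $\|w\|_1\le C$ and $\|w\|_2^2\le C\ell^{-d}$, then $\mathbb E\big(\int_Gw(t)H_l(X_t)\,dt\big)^2\le C'\ell^{-\gamma}$.

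(c) $\sigma_n^2\ge cN$ for large $n$.

**Proof.** (a) Since $\|h\|_\infty\le\|h\|$, by Hölder's inequality it suffices to prove the $L^p(G)$ bound. Under (S) this is (8). Under (L), (8) handles the frequencies $|\xi|>1$. The remaining part extends to an element of $\mathcal H_\alpha\subset L^p(\mathbb R^d)$ of norm at most $C\|h\|$. This extension equals its convolution with a fixed Schwartz function, which also bounds its $L^p(\mathbb Z^d)$ norm.

(b) We have $g\le C|\xi|^{\gamma/l-d}\mathbf 1_{|\xi|\le1}+g\mathbf 1_{|\xi|>1}$, and the last term is bounded and integrable. The composition formula for Riesz kernels then gives $g^{*l}\le C(1+|\xi|^{\gamma-d})$. The second moment equals $l!\int|\hat w|^2g^{*l}$. Use $|\hat w|\le C$ on $|\xi|\le1/\ell$, and Plancherel's identity elsewhere.

(c) Under (S) this is assumed. Under (L), $g^{*q}\ge c$ near $0$, and $|\widehat{\mathbf 1_{\Lambda_n}}|\ge cN$ on $|\xi|\le c/n$. So the $q$-th chaos alone has variance at least $cN$. ∎

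**Lemma 2.** Let $l\ge1$, $j\ge2$, $k=l+j$, and
$$\Xi=\sup_{\|h_i\|\le1}\Big|\int_{\Lambda_n}H_l(X_t)\,h_1(t)\cdots h_j(t)\,dt\Big|.$$
For all small $\delta>0$,
$$(\mathbb E\,\Xi^2)^{1/2}\le C_\delta\big(M_k+n^{\delta+(d-(j-1)\alpha)_+/2}\big).$$

**Proof.** Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $U$ and $\hat\chi$ supported in the unit ball. Put $\chi_n=\chi(\cdot/n)$.

Let $L$ be the power of two in $(n/2,n]$. Split $h=\sum h^\ell$ over $\ell=1,2,4,\dots,L$. The frequencies of $h^\ell$ are $|\xi|>1/2$ for $\ell=1$, $|\xi|\le1/L$ for $\ell=L$, and $1/(2\ell)<|\xi|\le1/\ell$ otherwise. For $\|h\|\le1$, (8) gives
$$\|h^\ell\|_\infty\le C\ell^{-\alpha/2},\qquad \|h^\ell\|_{L^2(\chi_ndt)}\le C\ell^{(d-\alpha)/2}.$$
For $\ell=L$ the second bound follows from the first.

By symmetry, consider a product $\pi=h_1^{\ell_1}\cdots h_j^{\ell_j}$ with $\ell_1\le\dots\le\ell_j$. Let $\nu=d/\delta\ge2$, with conjugate exponent $\nu'$. Bound the $L^1(\chi_ndt)$ norm of $\pi$ by putting its first two factors in $L^2$. Interpolating with $L^\infty$ gives
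$$\|\pi\|_{L^{\nu'}(\chi_ndt)}\le C(\ell_1\ell_2)^{(d-\delta)/2}\prod_i\ell_i^{-\alpha/2}.\tag{9}$$

Take a real even Schwartz function $\psi$ with $\hat\psi=1$ on $|\xi|\le j+1$ and $\hat\psi=0$ on $|\xi|\ge2(j+1)$. Put $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$. Let $Z=\mathbf 1_{\Lambda_n}H_l(X)/\chi_n$. Set $Z_\ell=\psi_\ell*Z$ for $\ell>j+1$, with convolution on $G$, and $Z_\ell=Z$ otherwise.

If $\ell_1>j+1$, the frequencies of $\chi_n\pi$ lie in $|\xi|\le(j+1)/\ell_1$, so convolution with $\psi_{\ell_1}$ leaves it unchanged. In all cases, therefore,
$$\int_{\Lambda_n}H_l(X)\,\pi=\int_GZ_{\ell_1}\,\pi\,\chi_n.$$
For $\gamma$ as in Lemma 1(b), that lemma and hypercontractivity give $\mathbb E|Z_\ell(t)|^\nu\le C\ell^{-\gamma\nu/2}$ for all $t$. Hence
$$\big(\mathbb E\|Z_\ell\|_{L^\nu(\chi_ndt)}^2\big)^{1/2}\le Cn^\delta\ell^{-\gamma/2}.$$
Note that $Z_\ell$ does not depend on the $h_i$. Apply Hölder's inequality and (9), and sum over $\ell_3,\dots,\ell_j$:
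$$(\mathbb E\,\Xi^2)^{1/2}\le Cn^\delta\sum_{\ell_1\le\ell_2\le L}\ell_1^{(d-\alpha-\gamma-\delta)/2}\,\ell_2^{(d-(j-1)\alpha-\delta)/2}.$$

If $(l+1)\alpha\ge d$, we can choose $\gamma\ge d-\alpha$. The sum over $\ell_1$ is then bounded, and the total is at most $Cn^{\delta+(d-(j-1)\alpha)_+/2}$.

If $(l+1)\alpha<d$, take $\gamma=l\alpha$. The exponent of $\ell_1$ is positive for small $\delta$. The total is then at most $Cn^\delta\sum_{\ell_2}\ell_2^{d-k\alpha/2-\delta}\le C(M_k+n^\delta)$. ∎

**Proof of Proposition 1.** *Hypothesis 1.* By (7), Hölder's inequality and Lemma 1(a), $\|T_j\|\le C|c_j|M_j$. This proves hypothesis 1. With Lemma 1(c) it also gives $r\sqrt N\le Cr\sigma_n\le CY$.

*Hypothesis 2.* By (7), we need $r^j(\mathbb E\,\Xi^2)^{1/2}=o(Y)$ whenever $2\le j<k$ and $m\le k\le q$. Clearly $r^jM_k=o(Y)$.

For the second term in Lemma 2, let $\omega=(j-1)/(k-1)\in(0,1)$. Then
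$$CY\ge(r\sqrt N)^{1-\omega}(r^kM_k)^\omega=r^jn^\beta,\qquad \beta=(1-\omega)\frac d2+\omega\Big(d-\frac{k\alpha}2\Big)_+.$$
Here $\beta>0$, and
$$\beta\ge\frac{d-(j-1)\alpha}2+\frac{\omega(d-\alpha)}2.$$
If $d>(j-1)\alpha$, then $\alpha<d$. So in every case $\beta>(d-(j-1)\alpha)_+/2$, and a small $\delta$ suffices.

*Hypothesis 3.* Assume $c_2\neq0$, since otherwise $T_2=0$. The operator $T_2/(2c_2)$ has the same nonzero eigenvalues as the operator $R$ on $L^2(\Lambda_n)$ with kernel $\rho(t-t')$. We know that $r^2\|R\|+r\|R\|_{HS}\le CY$. Also $r^2=o(Y)$, because $q\ge3$.

Under (S), $\|R\|\le C$, so $r^3\|R^2\|_{HS}\le Cr^2Y=o(Y^2)$.

Under (L), split $g$ at $|\xi|=A/n$. This writes $R=R'+R''$ with positive operators satisfying
$$\operatorname{tr}R'\le CA^\alpha M_2,\qquad \|R''\|\le C(1+A^{\alpha-d}M_2).$$
Thus
$$r^3\|R^2\|_{HS}\le r^3\big(\|R\|\operatorname{tr}R'+\|R''\|\,\|R\|_{HS}\big)\le CY\big(A^\alpha Y/r+r^2+A^{\alpha-d}Y\big).$$
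Take $A^\alpha=\sqrt r$. ∎

## 5. The variational problem

We now evaluate $\Psi$ by concentration-compactness. We use the Brezis–Lieb splitting [5] in the following form. Suppose that $v\in L^k$, that $w_n$ is bounded in $L^k$, and that $w_n\to0$ almost everywhere or in measure. Then $\int|v|^i|w_n|^{k-i}\to0$ for $0<i<k$. So the cross terms in $\int(v+w_n)^k$ vanish in the limit.

**Lemma 3 (one excursion suffices).** Let $q\ge p$. Then $K_n\to K\in(0,\infty)$. For each $\varepsilon>0$ there are a single $h\in\mathcal H$ with $\|h\|\le1$ and points $t_n\in G$ such that
$$\liminf_n\ c_q\int_{\Lambda_n}h(t-t_n)^q\,dt\ge K-\varepsilon.$$

**Proof.** Let $K^+=\limsup K_n$, which is finite by Lemma 1(a). Let $K^-$ be the supremum of the displayed lower limit over all such $h$ and $(t_n)$. Clearly $K^-\le\liminf K_n$.

Also $K^->0$. Indeed, for $h\ne0$ the integrable function $h^q$ cannot have zero integral over every translate of the positive orthant. For odd $q$ we may change the sign of $h$, and for even $q$ we have $c_q>0$.

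It remains to prove $K^+\le K^-$. Along a subsequence, take $\|h_n\|\le1$ with $c_q\int_{\Lambda_n}h_n^q\to K^+$.

*Case 1: along a further subsequence, $h_n(\cdot+s_n)\to h\ne0$ weakly for some $s_n\in\Lambda_n$.* The convergence is then pointwise. We may assume that $\Lambda_n-s_n$ converges to a product $O$ of lines and half-lines. Such a set is also a limit of translates of $\Lambda_n$ along the full sequence, so $c_q\int_Oh^q\le K^-\|h\|^q$. With $b=\|h\|>0$, the splitting gives
$$K^+\le K^-b^q+K^+(1-b^2)^{q/2}\le K^-b^2+K^+(1-b^2).$$
Hence $K^+\le K^-$.

*Case 2: all such translates tend weakly to $0$.* Fix $\delta>0$. The part of $h_n$ with frequencies $|\xi|>\delta$ then tends to $0$ uniformly on $\Lambda_n$. It is bounded in $L^2$, so it tends to $0$ in $L^q(\Lambda_n)$. Therefore $K^+\le|c_q|L_\delta^q$, where $L_\delta$ is the supremum of $\|h\|_{L^q(G)}$ over $\|h\|\le1$ with frequencies in $|\xi|\le\delta$.

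If $q>p$, then $L_\delta\to0$ by (8) and Lemma 1(a). This contradicts $K^+>0$. So $q=p$, and we are in case (L).

Let $S=\sup_{\|\phi\|_\alpha\le1}\|\phi\|_{L^q(\mathbb R^d)}$. Any $h$ in the definition of $L_\delta$ extends to $\mathbb R^d$ with $\|h\|_\alpha\le1+o(1)$ as $\delta\to0$. On the lattice, $\|h(\cdot+y)-h\|\le C\delta$ for $y\in U$, so $\|h\|_{L^q(\mathbb Z^d)}\le\|h\|_{L^q(\mathbb R^d)}+C\delta$ by Lemma 1(a). For either $G$ we conclude that $K^+\le|c_q|S^q$.

The elements of $\mathcal H_\alpha$ are the Riesz potentials of $L^2$ functions, with proportional norms. The Riesz kernel is positive, so $S$ is approached by nonnegative $\phi$. Thus $|c_q|S^q=\sup_{\|\phi\|_\alpha<1}c_q\int\phi^q$.

By density, take a nearly optimal $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Let $h=\ell^{-\alpha/2}\phi(\cdot/\ell)$. As $\ell\to\infty$, $\|h\|\to\|\phi\|_\alpha$ and $\int_Gh^q\to\int\phi^q$. Fixing a large $\ell$ and centring $h$ in $\Lambda_n$ gives $K^-\ge|c_q|S^q\ge K^+$. ∎

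Let $\Theta_n(r)$ be the supremum of the left side of the constraint defining $I_n$, over all variables of total cost at most $r^2/2$. Write $\Psi_n$ for the function $\Psi$ associated with $F=S_n$.

**Proposition 2.** Let $r\to\infty$, and let $Y$ be as in Section 4. Every subsequence has a further subsequence along which, for all $v>0$,
$$\Psi_n(vr)/Y\to\theta(v),\qquad \Theta_n(vr)/Y\to\theta(v),$$
where $\theta$ is finite and strictly increasing.

**Proof.** Pass to a subsequence along which $r^kM_k/Y\to\lambda_k$ for $m\le k\le q$. Since $r\to\infty$, we have $\lambda_k=0$ whenever $p\le k<q$.

**Case (S).** Assume also that $r\sigma_n/Y\to\lambda_0$. Split each $h=h'+h''$ into the frequencies $|\xi|\le n^{-1/2}$ and the rest. By (8), $\|h'\|_{L^q(G)}=o(1)\|h\|$. Also
$$\|T_1''\|^2=c_1^2\int_{|\xi|>n^{-1/2}}|\widehat{\mathbf 1_{\Lambda_n}}|^2g=o(N).$$
Hence, uniformly for bounded $h$,
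$$\bar F(rh)=r\langle T_1',h'\rangle+r^qc_q\int_{\Lambda_n}(h'')^q+o(Y).$$
The components $h'$ and $h''$ are orthogonal and can be optimized separately. The supremum of $c_q\int_{\Lambda_n}(h'')^q$ over $\|h''\|\le1$ is $K+o(1)$. Since $\|T_1\|^2+\tau_n^2=\sigma_n^2$, both limits equal
$$\theta(v)=\max\{\lambda_0z+\lambda_qKa^q:\ z^2+a^2\le v^2\}.$$
As $Y\le C(r\sigma_n+r^q)$, we have $\lambda_0+\lambda_q>0$. So $\theta$ is strictly increasing.

**Case (L).** Assume also that $r\tau_n/Y\to\lambda_0$, so that $\lambda_0+\sum_{k\ge m}\lambda_k=1$. Put $P(y)=\sum_{k\le p}\lambda_kc_ky^k$ and
$$\theta(v)=\sup\Big\{\lambda_0z+\int_UP(\phi)+\lambda_qKa^q:\ z^2+\|\phi\|_\alpha^2+a^2\le v^2\Big\}.$$
Scaling the variables by $r$ shows directly that $\Theta_n(vr)/Y\to\theta(v)$.

*Rescaling.* For $h\in\mathcal H$ with coefficient $\eta$, put
$$J_nh(\xi)=n^{-d/2}\eta(\xi/n),\qquad D_nh(y)=n^{\alpha/2}h(ny).$$
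The map $J_n$ is an isometry into $L^2(\mathbb R^d)$, and
$$D_nh(y)=\int e^{iy\cdot\xi}J_nh(\xi)\sqrt{g_n(\xi)}\,d\xi,\qquad g_n(\xi)=n^{\alpha-d}g(\xi/n)\to\kappa|\xi|^{\alpha-d}.$$
On the lattice, $y$ is replaced by $\lfloor ny\rfloor/n$ on the right sides. We have $\int_{\Lambda_n}h^k=n^{d-k\alpha/2}\int_U(D_nh)^k$, and $\|D_nh\|_{L^p(U)}\le C\|h\|$.

Write $h_n\rightsquigarrow\phi$ if $J_nh_n$ converges weakly to the coefficient of $\phi\in\mathcal H_\alpha$. We need two facts.

(A) If $h_n\rightsquigarrow\phi$, then $D_nh_n\to\phi$ in $L^k(U)$ for all $k<p$. Indeed, the contribution of $|\xi|\le A$ converges pointwise and boundedly. By (8), the remainder has squared $L^2(U)$ norm at most $C(A^{\alpha-d}+n^{\alpha-d})$, and likewise for $\phi$. This gives convergence in $L^2(U)$, and we interpolate with the $L^p$ bound.

(B) For each $\phi\in\mathcal H_\alpha$ there are $\phi_n\in\mathcal H$ such that $J_n\phi_n$ converges strongly to the coefficient of $\phi$, $D_n\phi_n\to\phi$ in $L^p(U)$, and $\|\phi_n\|_\infty\to0$. If $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, take $\phi_n=n^{-\alpha/2}\phi(\cdot/n)$. The general case follows by density and a diagonal argument.

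*Convergence of $\Psi_n$.* Suppose $h_n\rightsquigarrow\phi$, and put $w_n=h_n-\phi_n$. Then $w_n\rightsquigarrow0$ and
$$\|h_n\|^2=\|\phi\|_\alpha^2+\|w_n\|^2+o(1).\tag{10}$$
Moreover,
$$M_k^{-1}\int_{\Lambda_n}h_n^k=\mathbf 1_{k\le p}\int_U\phi^k+\mathbf 1_{k\ge p}\int_{\Lambda_n}w_n^k+o(1).$$
For $k<p$ this is (A). For $k=p$ it is the Brezis–Lieb splitting on $U$. For $k>p$ it holds because $\|\phi_n\|_{L^k(G)}\to0$. Consequently,
$$\bar F(rh_n)/Y=\int_UP(\phi)+\mathbf 1_{q\ge p}\,\lambda_qc_q\int_{\Lambda_n}w_n^q+o(1).\tag{11}$$

Every bounded sequence has a subsequence with $h_n\rightsquigarrow\phi$ for some $\phi$, and $c_q\int_{\Lambda_n}w_n^q\le K_n\|w_n\|^q$. Thus (10) and (11) give $\limsup\Psi_n(vr)/Y\le\theta(v)$.

Conversely, take $(z,\phi,a)$ in the open ball of radius $v$. If $q<p$, use $h_n=\phi_n$. If $q\ge p$, use $h_n=\phi_n+a\,h(\cdot-t_n)$, with $h$ and $t_n$ from Lemma 3. Here $h(\cdot-t_n)\rightsquigarrow0$, because the part of the fixed function $h$ with frequencies $|\xi|\le A/n$ tends to $0$ in $\mathcal H$. Now (10) and (11) give $\liminf\Psi_n(vr)/Y\ge\theta(v)$.

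*Strict monotonicity.* This is clear if $\lambda_0>0$ or $\lambda_qK>0$. Suppose both vanish. Then $\lambda_k=0$ for all $k\ge p$.

We first show that $P$ is unbounded above. Put $\epsilon_n=rn^{-\alpha/2}$, so that $r^kM_k=N\epsilon_n^k$ for $k<p$. If $\liminf\epsilon_n=0$, then $\lambda_m=1$ and $P=c_my^m$. Otherwise $r^qM_q\ge N\epsilon_n^q\ge cN\epsilon_n^k$ for $k\le q$, so $\lambda_q>0$ and $P$ has leading term $\lambda_qc_qy^q$. In both cases the sign conditions give the claim.

Since $\deg P<p$, the supremum $\theta(v)$ is attained at some $\phi$, by Rellich's theorem. Let $y_0$ be an interior $L^p$-Lebesgue point of $\phi$ in $U$. As $P$ is unbounded above, there is $\psi\in C_c^\infty(\mathbb R^d)$ with
$$b:=\int\big[P(\phi(y_0)+\psi)-P(\phi(y_0))\big]>0.$$
Adding $\psi((\cdot-y_0)/\ell)$ to $\phi$ raises $\int_UP(\phi)$ by $\ell^d(b+o(1))$ as $\ell\to0$. It changes the norm by at most $\ell^{\alpha/2}\|\psi\|_\alpha$. Hence $\theta(v')>\theta(v)$ for every $v'>v$. ∎

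## 6. Proofs of Theorem 1 and the Corollary

**Proof of Theorem 1.** First, $M_m\le C\sigma_n$. If $m\alpha\ge d$, this follows from Lemma 1(c). If $m\alpha<d$, test $T_m$ on the functions $\phi_n$ of (B), with $\int_U\phi^m\ne0$. This gives $\sigma_n\ge c\|T_m\|\ge c'M_m$.

It follows that $\Theta_n(A)\le C_A\sigma_n$ for each fixed $A$. Since $x_n/\sigma_n\to\infty$, we get $r:=\sqrt{2I_n(x_n)}\to\infty$.

It suffices to work along a subsequence given by Proposition 2. By Proposition 1, Theorem 2 applies to the pair $(vr,Y)$ for each fixed $v>0$.

Let $v<v_1<1$. By the definition of $r$ and strict monotonicity of $\theta$, there is $\varepsilon>0$ such that, for large $n$,
$$x_n\ge\Theta_n(v_1r)\ge\Psi_n(vr)+\varepsilon Y.$$
Hence $-\log\mathbb P(S_n\ge x_n)\ge(v^2-o(1))r^2/2$.

Similarly, for $v>v_1>1$,
$$x_n\le\Theta_n(v_1r)\le\Psi_n(vr)-\varepsilon Y.$$
Hence $-\log\mathbb P(S_n\ge x_n)\le(v^2+o(1))r^2/2$. Let $v\to1$. ∎

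**Proof of the Corollary.**

(a) Under (S), $\sigma_n=O(\sqrt N)$. Under (L), Lemma 1(b) with $\alpha<\gamma<\min(2\alpha,d)$ gives $\tau_n=o(n^{d-\alpha/2})$.

If $q>p$, variables of size $O(N^{1/q})$ make every term of the constraint except $Ka^q$ of order $o(N)$. This gives the first formula.

If $q\le p$, scale the variables by $n^{\alpha/2}$. The constraint becomes $o(1)z+\int_U\bar f(\phi)+Ka^q\ge y$. By strict monotonicity of $\theta$, the term $o(1)z$ does not affect the limit.

(b) Scale $z$ and $a$ by $N^{1/(2q-2)}$.

(c) Here (S) holds for $H\le\frac12$, and (L) holds with $\alpha=2-2H$ for $H>\frac12$. By homogeneity,
$$I_n(x)=\min\{\tfrac12(z^2+a^2):\sigma_nz+k_na^q\ge x\},\qquad k_n\asymp M_q.$$
If $z_n^{q-1}M_q=o(\sigma_n)$, the term $k_na^q$ is negligible. Otherwise $I_n(yz_n\sigma_n)\le Cy^{2/q}z_n^2$ along a subsequence, and the Gaussian asymptotics fail for large $y$.

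It is standard that $\sigma_n^2\asymp n$ for $H<1-\frac1{2q}$, and $\sigma_n^2\asymp n\log n$ at equality. Hence $\sigma_n^2/M_q^2\asymp b_n$.

(d) Here $f=H_4+6H_2$ and $3<p<4$. Since $g\in L^2$, $\sigma_n\asymp\sqrt n$. After optimizing $\phi$ at fixed norm $b$, the constraint reads
$$\sigma_nz+6\mu n^{1-\alpha}b^2+Ka^4\ge x.$$
In each of the three ranges, two of these terms are $o(x)$ whenever the cost is of the stated order. ∎
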